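\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kerp}{\mathrm{Ker}(P)}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\indkg}{\mathrm{ind}^{G}_{KZ}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vkap}{\bar{V}_{k,a_p}}
\newcommand{\vkapL}{\bar{V}_{k',a_p}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A short proof of local constancy]{A short proof of local constancy for certain mod $p$ Galois representations}
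\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq5$ be a prime. Ganguli and Kumar computed the mod $p$ reductions of certain two dimensional crystalline representations of non-integral slope on explicit disks in the weight space, in part conditionally on a conjecture. We give a short proof of all cases of their theorem. It needs neither the conjecture nor Berger's local constancy theorem, and it works on the whole disk $k+p(p-1)\Z_{\geq0}$. The argument also reproves the formula of Bhattacharya, Ghate and Vangala for good congruence classes of weights. Its main point is that the image of the symmetric power in Breuil's mod $p$ representation carries only one unipotent-invariant linear form, up to scalars.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime and let $\nu(\cdot)$ be the valuation on $\bar\Q_p$ with $\nu(p)=1$. Given $k\geq2$ and $a_p\in\bar\Q_p^*$ of positive valuation, let $V_{k,a_p}$ be the irreducible two dimensional crystalline representation of $\mathrm{Gal}(\bar\Q_p/\Q_p)$ with Hodge--Tate weights $(0,k-1)$ for which Frobenius on $D_{cris}(V_{k,a_p}^*)$ has characteristic polynomial $X^2-a_pX+p^{k-1}$. Its semisimplified reduction is denoted by $\vkap$. Berger \cite{Be12} proved that $\vkap$ is locally constant in the weight once $k$ is large compared with the slope $\nu(a_p)$. The radius is measured by Berger's constant $m(k,a_p)$, the least $m\geq 1$ for which $\vkapL\cong\vkap$ whenever $k'\in k+p^{m-1}(p-1)\Z_{\geq0}$.

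Explicit bounds for $m(k,a_p)$ were obtained for large slopes in \cite{Bh} and \cite{GK1}, and for small non-integral slopes by Ganguli and Kumar in \cite{GK}. The purpose of this article is to give a simple proof of the main theorem of \cite{GK}. Put $\nu=\lfloor\nu(a_p)\rfloor$. The setting is
\begin{equation}\label{range}
\begin{gathered}
k=b+c(p-1)+2,\qquad 2\leq b\leq p,\qquad 2\leq c\leq p-1,\\
\nu(a_p)\notin\Z,\qquad 1<\nu(a_p)<c-\epsilon,
\end{gathered}
\end{equation}
where $\epsilon=0$ if $b\geq 2c-1$, $\epsilon=1$ if $2c-2-p\leq b\leq 2c-2$, and $\epsilon=2$ otherwise.

\begin{theorem}\label{intro1}
Assume \eqref{range}. In each of the following cases we have $\vkapL\cong\ind\big(\omega_2^{b+1+q(p-1)}\big)$ for all $k'\in k+p(p-1)\Z_{\geq0}$, and so $m(k,a_p)\leq2$.
\begin{enumerate}
\item $b\geq c+\nu-1$ and $b\neq2\nu+1$. Here $q=\nu$.
\item $c-1\leq b\leq 2c-4$ and $\nu=c-2$. Here $q=b-c+1$.
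\item $b\leq \min\{c-2,\nu+1\}$ and $\nu\leq\min\{c-2,p+b-c\}$, with $b\neq2\nu+2-p$ if $b\leq2c-2-p$. Here $q=\nu+1$ if $b\leq\nu$, and $q=0$ if $b=\nu+1$.
\item $b\leq2c-5-p$ and $\nu\in\{p+b-c+1,c-3\}$. Here $q=p+b-c+2$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{GK} (we refer throughout to the arXiv version). There the disk is $k+p^t(p-1)\Z_{\geq0}$ with $t>\nu(a_p)+c$, the bound is $m(k,a_p)\leq\lceil\nu(a_p)\rceil+c+1$, the pair $(b,\nu)=(p,1)$ is left out, and cases (2)--(4) depend on a conjecture about certain monomials. We treat the four cases together, by proving a single formula.

\begin{theorem}\label{intro2}
Suppose that $\nu(a_p)\notin\Z$, $1\leq\nu\leq p-3$ and $k-1\geq(\nu+1)(p+1)$. Write
\[
k-2=B+C(p-1)\ \text{ with }\ \nu+1\leq B\leq\nu+p-1,\qquad n=\min\{\nu,\,B-\nu-1\}.
\]
Assume one of the following:
\begin{enumerate}
\item $B\geq2\nu+2$ and $C\not\equiv0,1,\dots,\nu-1\bmod p$;
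\item $B\leq2\nu$ and $C\not\equiv0,1,\dots,\nu+1\bmod p$.
\end{enumerate}
Then $\vkap\cong\ind\big(\omega_2^{B+1+n(p-1)}\big)$.
\end{theorem}

In the range \eqref{range} the conditions on $C$ hold automatically. This gives the next statement, of which Theorem \ref{intro1} is a special case.

\begin{cor}\label{intro3}
Assume \eqref{range}. Put $B=b$ if $b>\nu$ and $B=b+p-1$ if $b\leq\nu$, and let $n=\min\{\nu,B-\nu-1\}$. If $B\neq2\nu+1$, then $\vkapL\cong\ind\big(\omega_2^{B+1+n(p-1)}\big)$ for all $k'\in k+p(p-1)\Z_{\geq0}$.
\end{cor}

Our contribution is the proof, and Theorem \ref{intro2} is not a new statement. It was recently obtained by Bhattacharya, Ghate and Vangala \cite[Theorem 1.1(i),(iii)]{BGV}, and their paper is the closest earlier work. They start from the detailed study in \cite{GV} of the submodules of a symmetric power generated by monomials. From it they derive the list of Jordan--H\"older (JH) factors of a certain quotient, and they then remove all factors but one by computations with the Hecke operator. Before that, the case $\nu=1$ was proved by Bhattacharya and Ghate \cite{BG}, the case $2\nu+2\leq B\leq p-1$ by Arsovski \cite[Theorem 1]{Ar}, and some further cases in \cite[Corollary 1.12]{GV}. The papers \cite{BG}, \cite{Ar} and \cite{BGV} also treat classes of $C$ that are excluded above. Those classes do not occur in \eqref{range}, and we do not consider them.

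None of these results is used below. Apart from textbook facts on $\GL_2(\F_p)$, we quote only the consequence of the mod $p$ local Langlands correspondence recorded by Buzzard and Gee \cite{KBG}, which is the usual last step in computations of this kind (Proposition \ref{LLC}).

\subsection{Outline of the proof}
Let $r=k-2$, and let $W$ be the image of $\Sym^r(\bar\F_p^2)$ in Breuil's representation $\bar\Theta_{k,a_p}$. It is enough to show that $W$ is irreducible and to identify it. The proof in \cite{GK} shows that generators of the graded pieces of the theta filtration vanish, and this leads to linear systems whose entries are binomial sums. We look instead at the linear forms on $W$ that are invariant under the upper unipotent group $U$. These detect every non-zero quotient of $W$, and they can be listed without computation. Indeed, if $\Sym^r$ is viewed as a space of polynomials in one variable, then $U$ acts by translations. Up to a term at infinity, the only candidates are
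\[
\tau_i(f)=\sum_{\lambda\in\F_p}\frac{f^{(i)}(\lambda)}{i!},\qquad 0\leq i\leq\nu .
\]
To exclude $\tau_i$ we need just one polynomial that vanishes in $W$ and on which the candidate does not vanish. For $i\neq n$, either a monomial or the polynomial of Proposition \ref{poly} will do. Hence $W$ has a unique invariant form (Proposition \ref{forms}). This form is non-zero on an evident Borel eigenvector. So $W$ is a proper quotient of a principal series of $\GL_2(\F_p)$, and is therefore irreducible (Theorem \ref{weight}). No matrix has to be inverted, and the JH factors of the intermediate quotients are never determined.

The relations that we use in $W$ are of a familiar kind. Lemma \ref{basic} is a quantitative form of \cite[Remark 4.4]{KBG}. Averages of powers of linear forms, divided by $p$, occur in \cite{BG}, \cite{Ar} and \cite{GK}. The case $i=0$ of Lemma \ref{binom} is \cite[Lemma 2.5]{BG}; closely related sums are evaluated in \cite[\S3]{Ar} and, by the same expansion over roots of unity as here, in \cite[\S2.1]{BGV}. For the use of derivatives to describe the theta filtration, see \cite{GJ}. The simplification comes from the argument in \S\ref{elim}.

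\section{Background}

\subsection{The mod $p$ local Langlands correspondence}
Let $\omega$ be the mod $p$ cyclotomic character and $\omega_2$ a fundamental character of level $2$. If $p+1\nmid a$, then $\ind(\omega_2^a)$ is the irreducible representation that has determinant $\omega^a$ and restricts to $\omega_2^a\oplus\omega_2^{ap}$ on inertia.

Put $G=\GL_2(\Q_p)$, $K=\GL_2(\Z_p)$ and $\Gamma=\GL_2(\F_p)$, and let $Z$ be the center of $G$. For a $\Z_p$-algebra $R$, we realize $\Sym^r(R^2)$ as the homogeneous polynomials of degree $r$ in $x,y$. The group $K$ acts by $\mat{s}{t}{u}{v}f=f(sx+uy,tx+vy)$, and $p\in Z$ acts trivially. Let $V_r=\Sym^r(\bar\F_p^2)$ and let $D$ be the determinant character of $\Gamma$. In a compact induction $\indkg V$, the symbol $[g,f]$ denotes the function supported on $KZg^{-1}$ with value $f$ at $g^{-1}$. Thus $[g,f]=g[1,f]$, and $[g,f]=[1,gf]$ if $g\in KZ$.

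Let $r=k-2$ and let $T$ be the Hecke operator recalled below. Following Breuil \cite{Br}, define $\Theta=\Theta_{k,a_p}$ as the image of $\indkg\Sym^r(\bar\Z_p^2)$ in $\indkg\Sym^r(\bar\Q_p^2)/(T-a_p)$. It is $G$-stable and torsion free. Put $\bar\Theta=\Theta/\m\Theta$, where $\m$ is the maximal ideal of $\bar\Z_p$, and let $P:\indkg V_r\twoheadrightarrow\bar\Theta$ be the natural map. The compatibility of the $p$-adic and mod $p$ correspondences (\cite{BB}, \cite{Be10}) has the following consequence.

\begin{prop}[{\cite[\S2 and Proposition 3.3]{KBG}}]\label{LLC}
Suppose that $0<\nu(a_p)<r/2$. Then $\bar\Theta\neq0$. If $\bar\Theta$ is a quotient of $\indkg(V_d\otimes D^m)$ with $0\leq d\leq p-1$ and $d\neq p-2$, then $\vkap\cong\ind\big(\omega_2^{d+1+m(p+1)}\big)$.
\end{prop}

The bound on the slope serves only to exclude the values $a_p^2=4p^{k-1}$ and $a_p=\pm(1+p)p^{r/2}$, which are set aside in \cite{KBG}.

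We write $\cl f$ for the image of $[1,f]$ in $\Theta$. For $f\in V_r$ we abbreviate $[1,f]\in\kerp$ to $f\in\kerp$. Our object of study is the representation of $\Gamma$
\[
W=V_r/\{f\in V_r\mid f\in\kerp\}.
\]
By construction, $P$ factors through a surjection $\indkg W\twoheadrightarrow\bar\Theta$.

\subsection{Hecke Operator $T$}
We identify a form $f(x,y)$ of degree $r$ with the polynomial $f(z)=f(1,z)$ of degree at most $r$, so that $z^j$ stands for $x^{r-j}y^j$. Let $\Lambda=\{\lambda\in\Z_p\mid\lambda^p=\lambda\}$. The \emph{Taylor coefficients of order $e$} of $f$ are
\[
\partial_{\lambda,e}(f)=\text{coefficient of $z^e$ in $f(z+\lambda)$}\quad(\lambda\in\Lambda),\qquad
\partial_{\infty,e}(f)=\text{coefficient of $z^{r-e}$ in $f(z)$}.
\]
The operator $T$ is $G$-equivariant and is given by (see \cite[\S4]{KBG})
\[
T[1,f]=\sum_{\lambda\in\Lambda}\left[\mat{p}{\lambda}{0}{1},f(x,py-\lambda x)\right]+\left[\mat100p,f(px,y)\right].
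\]
Put $g_\lambda=\mat{p}{-\lambda}{0}{1}$ and $g_\infty=\mat100p\mat0110$. Expanding the right hand side, we obtain in $\Theta$ the relation
\begin{equation}\label{hecke}
a_p\cl f=\sum_{\lambda\in\Lambda\cup\{\infty\}}\ \sum_{e=0}^r p^e\,\partial_{\lambda,e}(f)\,g_\lambda\cl{z^e}.
\end{equation}

\subsection{The filtration}
Let $\theta=x^py-xy^p=-x\prod_{\lambda\in\Lambda}(y-\lambda x)$. Modulo $p$, the group $\Gamma$ acts on $\theta$ through $D$. The filtration by powers of $\theta$ is described by Hermite interpolation.

\begin{lemma}\label{hermite}
Let $R$ be $\Z_p$, $\F_p$ or $\bar\F_p$. The map $\Sym^r(R^2)\to R^{m(p+1)}$ given by the Taylor coefficients of order $<m$ has as kernel the multiples of $\theta^m$. It is surjective if $r+1\geq m(p+1)$.
\end{lemma}

\begin{proof}
The kernel consists of the forms divisible by $x^m$ and by every $(y-\lambda x)^m$. Surjectivity follows by counting dimensions when $R$ is a field, and then by Nakayama's lemma for $\Z_p$.
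\end{proof}

Define $\tau_e=\sum_{\lambda\in\Lambda}\partial_{\lambda,e}$. Since $\partial_{\lambda,e}(z^j)=\binom je\lambda^{j-e}$ for $j\geq e$, on $V_r$ we have
\begin{equation}\label{tau}
\tau_e(z^j)=\begin{cases}-\binom je&\text{if } j>e\text{ and }j\equiv e\bmod(p-1),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Notations and Conventions}
We denote by $U$, $H$ and $\Gamma^-$ the upper unipotent, diagonal and lower triangular subgroups of $\Gamma$. The group $U$ acts by $f(z)\mapsto f(z+\lambda)$, and $\mathrm{diag}(s,t)$ multiplies $z^j$ by $s^{r-j}t^j$. We use three standard facts on finite dimensional representations of $\Gamma$ over $\bar\F_p$.
\begin{enumerate}
\item Every non-zero representation has a non-zero $U$-invariant linear form, since $U$ is a $p$-group.
\item The irreducible representations are the $V_d\otimes D^m$ with $0\leq d\leq p-1$.
\item The induction of a character from a Borel subgroup has length two (see for instance \cite[\S3]{AS}).
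\end{enumerate}
In \S\ref{kernel} and \S\ref{elim} we keep the notation and hypotheses of Theorem \ref{intro2}. In particular $r>2\nu+2$, so Proposition \ref{LLC} applies and $W\neq0$.

\section{A Binomial Identity}

The proof requires one congruence modulo $p^2$.

\begin{lemma}\label{binom}
Let $0\leq i<\beta\leq p-1$ and $C\geq0$ be integers. Put $N=\beta+C(p-1)$ and
\[
Q(z)=\sum_{0<j<N,\ (p-1)\mid j}\binom Njz^j .
\]
Then $\partial_{1,e}(Q)\equiv0\bmod p$ for $0\leq e<\beta$, and
\[
\partial_{1,i}(z^iQ)\equiv p\,\frac{C(C-1)\cdots(C-i)}{\beta(\beta-1)\cdots(\beta-i)}\bmod p^2 .
\]
\end{lemma}

\begin{proof}
Fix $\beta$ and $e<\beta$, and let $C$ vary. We have $\partial_{1,e}(Q)=\binom NeS(C)$, where
\[
S(C)=\sum_{0<j<N,\ (p-1)\mid j}\binom{N-e}{j-e}
=\frac1{p-1}\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda^e(1+\lambda)^{\beta-e+C(p-1)}-\kappa .
\]
Here $\kappa$ accounts for the terms $j=0$ and $j=N$, and does not depend on $C$. The term $\lambda=-1$ vanishes. For the other $\lambda$ we have $(1+\lambda)^{p-1}=1+pu_\lambda$ with $u_\lambda\in\Z_p$, and $(1+pu_\lambda)^C\equiv1+Cpu_\lambda\bmod p^2$. Thus $S(C)$ is an affine function of $C$ modulo $p^2$. The sum $S(0)$ is empty, and $S(1)$ has the single term $j=p-1$. Hence
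\[
S(C)\equiv C\,S(1)=C\,\frac{(p-e)(p-e+1)\cdots(p-e+\beta-1)}{\beta!}\equiv pC\,\frac{(-1)^e\,e!\,(\beta-1-e)!}{\beta!}\bmod p^2 .
\]
This proves the first claim. By the Leibniz rule and the identity $\binom{\beta-1-e}{i-e}=(-1)^{i-e}\binom{i-\beta}{i-e}$,
\[
\partial_{1,i}(z^iQ)=\sum_{e=0}^i\binom ie\partial_{1,e}(Q)
\equiv(-1)^i\,pC\,\frac{i!\,(\beta-1-i)!}{\beta!}\sum_{e=0}^i\binom Ne\binom{i-\beta}{i-e}\bmod p^2 .
\]
By Vandermonde's identity the last sum equals $\binom{i+C(p-1)}{i}$, which is congruent to $(-1)^i(C-1)\cdots(C-i)/i!$ modulo $p$.
\end{proof}

\section{Determination of polynomials in $\kerp$}\label{kernel}

\begin{lemma}\label{basic}
Let $f\in\Sym^r(\Z_p^2)$.
\begin{enumerate}
\item If $\theta^m$ divides $f$, then $\cl f\in(p^m/a_p)\Theta$.
\item Let $0\leq j\leq\nu$, and let $\ell\in\Z_px+\Z_py$ be non-zero modulo $p$. If $\ell^{r-j}$ divides $f$, then $\cl f\in(a_p/p^j)\Theta$.
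\end{enumerate}
In particular, $\kerp$ contains the multiples of $\theta^{\nu+1}$ in $V_r$ and the monomials $z^{r-j}$ for $0\leq j\leq\nu$.
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{hecke}. In (2), the action of $K$ allows us to take $\ell=x$. Then $f$ is a combination of $1,z,\dots,z^j$, so it suffices to treat $f=z^j$ for each $j\leq\nu$. By Lemma \ref{hermite} there is an $h\in\Sym^r(\Z_p^2)$ with $\partial_{0,j}(h)=1$ whose other Taylor coefficients of order $\leq\nu$ vanish. For this $h$, relation \eqref{hecke} gives $p^jg_0\cl{z^j}\in a_p\Theta+p^{\nu+1}\Theta=a_p\Theta$, and we apply $g_0^{-1}$. The last assertion follows because $\nu<\nu(a_p)<\nu+1$.
\end{proof}

\begin{prop}\label{poly}
Let $0\leq i\leq\nu-1$, and suppose that $\beta=B-i$ satisfies $\nu+2\leq\beta\leq p-1$. Then there is an $f\in V_r$ with $f\in\kerp$, $\deg f(z)<r-\nu$ and $\tau_i(f)\neq0$.
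\end{prop}

\begin{proof}
Take $Q$ as in Lemma \ref{binom}, so that $N=r-i$, and put $F=z^iQ$. As a form of degree $r$,
\[
F=\frac1{p-1}\sum_{\lambda\in\Lambda\setminus\{0\}}y^i(x+\lambda y)^{r-i}-x^{r-i}y^i-\delta y^r,
\]
where $\delta=1$ if $\beta=p-1$ and $\delta=0$ otherwise. Since $\nu(a_p)>i+1$, Lemma \ref{basic}(2) gives $\cl F\in p\m\Theta$.

All Taylor coefficients of $F$ of order $<\beta$ vanish modulo $p$. At $0$ this holds because $z^{p-1}$ divides $F$, and at $\infty$ because $\deg F(z)\leq r-\beta$. At the other points it follows from Lemma \ref{binom}, as $Q(\lambda z)=Q(z)$ for $\lambda\in\Lambda\setminus\{0\}$. By Lemma \ref{hermite} we can therefore write
\[
F=\theta^\beta g+pf
\]
with forms $g,f$ over $\Z_p$ (where $g=0$ if $r<\beta(p+1)$). Since $\beta>\nu(a_p)+1$, Lemma \ref{basic}(1) gives $\cl{\theta^\beta g}\in p\m\Theta$. As $\Theta$ is torsion free, $\cl f\in\m\Theta$. So the reduction of $f$ lies in $\kerp$.

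The forms $pf$ and $F$ have the same Taylor coefficients of order $<\beta$. Hence $\deg f(z)\leq r-\beta<r-\nu$ and $p\,\tau_i(f)=\tau_i(F)$. Every exponent of $z$ in $F$ is greater than $i$ and congruent to $i$ modulo $p-1$, so $\tau_i(F)=(p-1)\partial_{1,i}(F)$. Lemma \ref{binom} now gives
\[
\tau_i(f)\equiv-\frac{C(C-1)\cdots(C-i)}{\beta(\beta-1)\cdots(\beta-i)}\not\equiv0\bmod p.\qedhere
\]
\end{proof}

\section{Elimination of JH factors}\label{elim}

We regard linear forms on $W$ as linear forms on $V_r$ that vanish on $\kerp$. By Lemmas \ref{hermite} and \ref{basic}, such a form $\mu$ is in a unique way a linear combination of the $\partial_{\lambda,e}$ with $e\leq\nu$. Write $\mu=\mu_\fin+\mu_\infty$, where $\mu_\fin$ collects the terms with $\lambda\in\Lambda$. Since $\mu(z^{r-e})=0$ for $e\leq\nu$, the coefficient of $\partial_{\infty,e}$ is $-\mu_\fin(z^{r-e})$. Thus $\mu$ is determined by $\mu_\fin$.

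\begin{prop}\label{forms}
The space of $U$-invariant linear forms on $W$ has dimension one. It is spanned by an $H$-eigenvector $\mu$ with $\mu_\fin=\tau_n$.
\end{prop}

\begin{proof}
The space is non-zero. It is spanned by $H$-eigenvectors, because $H$ normalizes $U$ and is abelian of order prime to $p$. Let $\mu\neq 0$ be such an eigenvector. It suffices to show that $\mu_\fin$ is a multiple of $\tau_n$.

The group $HU$ acts on polynomials by affine substitutions and scalars. So it preserves the span of the $\partial_{\lambda,e}$ with $\lambda\in\Lambda$, $e\leq\nu$, and also the span of the $\partial_{\infty,e}$ with $e\leq\nu$. Hence $\mu_\fin$ and $\mu_\infty$ are both $U$-invariant, and $H$ acts on them by the same character. For each $e$, the group $U$ permutes the $\partial_{\lambda,e}$ with $\lambda\in\Lambda$ transitively, so $\mu_\fin$ is a combination of $\tau_0,\dots,\tau_\nu$. By \eqref{tau}, these are $H$-eigenvectors with distinct characters. After scaling, we therefore have $\mu_\fin=\tau_i$ for some $0\leq i\leq\nu$, and $\mu_\infty(z^j)=0$ unless $j\equiv i\bmod(p-1)$.

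Suppose that $i\neq n$, and write $r-i=\beta+\gamma(p-1)$ with $1\leq\beta\leq p-1$. Note that $i<n$ implies $i\leq\nu-1$ and $B-i\geq\nu+2$.

\smallskip\noindent
\textbf{Case (1)} $i<n$ and $B-i\leq p-1$.\\
The polynomial $f\in\kerp$ of Proposition \ref{poly} has $\mu_\infty(f)=0$, because $\deg f(z)<r-\nu$. So $\mu(f)=\tau_i(f)\neq0$, a contradiction.

\smallskip\noindent
\textbf{Case (2)} Either $i<n$ and $B-i\geq p$, or $i>n$.\\
In the first situation $(\beta,\gamma)=(B-i-p+1,\,C+1)$. In the second we have $n=B-\nu-1<\nu$, so that $B\leq2\nu$, $1\leq B-i\leq\nu$ and $(\beta,\gamma)=(B-i,\,C)$. In both, the hypotheses of Theorem \ref{intro2} give
\begin{equation}\label{gamma}
1\leq\beta\leq\nu\qquad\text{and}\qquad\gamma\not\equiv1,2,\dots,i+1\bmod p .
\end{equation}
Now $\mu_\infty$ is a multiple of $\partial_{\infty,\beta}$, with coefficient $-\tau_i(z^{r-\beta})=\binom{r-\beta}{i}$. Since $\mu_\infty$ is $U$-invariant and $r-\beta\equiv i-\gamma\bmod p$, we get
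\[
0=\mu_\infty\big((z+1)^{r-\beta+1}-z^{r-\beta+1}\big)=(r-\beta+1)\binom{r-\beta}{i}=\frac{(1-\gamma)(2-\gamma)\cdots(i+1-\gamma)}{i!}
\]
in $\bar\F_p$. This contradicts \eqref{gamma}.
\end{proof}

\begin{theorem}\label{weight}
We have $W\cong V_d\otimes D^{B-n}$, where $d=p-1-(B-2n)$ lies in $[1,p-3]$.
\end{theorem}

\begin{proof}
Let $\mu$ be as in Proposition \ref{forms}. We first find an $h\in V_r$ with $\mu(h)\neq0$ whose image in $W$ is an eigenvector of $\Gamma^-$. Note that $\Gamma^-$ acts on $y$ and on $\theta$ by scalars.

\smallskip\noindent
\textbf{Case (1)} $B\geq2\nu+2$, so that $n=\nu$.\\
By Lemma \ref{hermite}, choose $h$ with $\partial_{0,\nu}(h)=1$ and all other Taylor coefficients of order $\leq\nu$ equal to zero. Then $\mu(h)=1$. The multiples of $\theta^{\nu+1}/y$ in $V_r$ form a $\Gamma^-$-stable subspace. It is spanned by $h$ and the multiples of $\theta^{\nu+1}$, and the latter lie in $\kerp$.

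\smallskip\noindent
\textbf{Case (2)} $B\leq2\nu$, so that $n=B-\nu-1$.\\
Take $h=z^{r-\nu-1}$. The multiples of $y^{r-\nu-1}$ in $V_r$ form a $\Gamma^-$-stable subspace. It is spanned by $h$ and the $z^{r-j}$ with $j\leq\nu$, and the latter lie in $\kerp$. Since $r-\nu-1=n+C(p-1)$, formula \eqref{tau} gives
\[
\mu(h)=\tau_n(h)=-\frac{(1-C)(2-C)\cdots(n-C)}{n!}\neq0 .
\]

In both cases $h$ generates $W$. Otherwise the quotient of $W$ by the subrepresentation generated by $h$ would have a non-zero $U$-invariant form, and this would be a multiple of $\mu$ vanishing on $h$. Hence $W$ is a quotient of $\mathrm{Ind}_{\Gamma^-}^\Gamma\chi$ for some character $\chi$. As a representation of $U$, this induction is the permutation module on $\Gamma/\Gamma^-$. There are two orbits, so it has two independent $U$-invariant forms, while $W$ has only one. Thus $W$ is a proper non-zero quotient of a representation of length two, and so $W\cong V_d\otimes D^m$ for some $m$ and some $0\leq d\leq p-1$.

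The $U$-invariant form on $V_d\otimes D^m$ is the coefficient of $y^d$. Composing it with $\mathrm{diag}(s,t)$ multiplies it by $s^mt^{d+m}$. For $\mu$ the corresponding factor is $s^{r-n}t^n$. Therefore $m\equiv B-n$ and $d\equiv2n-B$ modulo $p-1$. Finally, $B-2n$ equals $B-2\nu\in[2,p-1-\nu]$ in Case (1) and $2\nu+2-B\in[2,\nu+1]$ in Case (2). Both intervals lie in $[2,p-2]$, which gives the stated value of $d$.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{intro2}]
Since $\bar\Theta$ is a quotient of $\indkg W$, Theorem \ref{weight} and Proposition \ref{LLC} give $\vkap\cong\ind(\omega_2^a)$ with
\[
a=p-(B-2n)+(B-n)(p+1)=n+p(B-n+1).
\]
We conclude because $\ind(\omega_2^a)\cong\ind(\omega_2^{pa})$ and $pa\equiv B+1+n(p-1)\bmod(p^2-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro3}]
From $k-1=c(p+1)+(b+1-2c)$ we see that $c-\epsilon=\lfloor\frac{k-1}{p+1}\rfloor$. This is at most $p-2$, as $k-1\leq(p-2)(p+1)+4$. So \eqref{range} gives $1\leq\nu\leq p-3$ and $k-1\geq(\nu+1)(p+1)$. We have $\nu+1\leq B\leq\nu+p-1$ and $k-2=B+C(p-1)$ with $C\in\{c,c-1\}$. The lower bound for $k-1$ can be rewritten as
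\[
(C-\nu-1)(p-1)\geq2\nu+1-B .
\]
The right hand side exceeds $-(p-1)$, and it is positive if $B\leq2\nu$. Hence
\begin{equation}\label{Crange}
\nu+1\leq C\leq p-1,\qquad\text{and}\qquad C\geq\nu+2\ \text{ if }\ B\leq2\nu .
\end{equation}
Passing from $k$ to $k'\in k+p(p-1)\Z_{\geq0}$ changes neither $B$ nor $C\bmod p$. So Theorem \ref{intro2} applies to every such $k'$, including $k'=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
We apply Corollary \ref{intro3}. It gives $q=n$ if $b>\nu$ and $q=n+1$ if $b\leq\nu$, provided that $B\neq2\nu+1$.

\smallskip\noindent
\textbf{Case (1)} Here $b>\nu$, so $(B,C)=(b,c)$. If we had $b\leq2\nu$, then \eqref{Crange} would give $b\geq c+\nu-1\geq2\nu+1$. As $b\neq2\nu+1$, it follows that $B\geq2\nu+2$ and $q=n=\nu$.

\smallskip\noindent
\textbf{Case (2)} Here $\nu+1\leq b\leq2\nu$. So $B=b$ and $q=n=b-\nu-1=b-c+1$.

\smallskip\noindent
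\textbf{Case (3)} If $b=\nu+1$, then $B=b\leq2\nu$ and $q=n=0$. If $b\leq\nu$, then $2\nu\leq(c-2)+(p+b-c)=B-1$. Equality would mean $b=2\nu+2-p\leq2c-2-p$, which is excluded. So $B\geq2\nu+2$ and $q=n+1=\nu+1$.

\smallskip\noindent
\textbf{Case (4)} Put $u=p+b-c+1$, so that $b<u<c-3$. Then $b\leq\nu$ and $B=u+c-2$. The numbers $\nu$ and $B-\nu-1$ are thus $u$ and $c-3$ in some order. They are distinct, so $B\neq2\nu+1$ and $q=n+1=u+1=p+b-c+2$.
\end{proof}

\end{document}
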